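\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\ham}{\Omega^{n-1}_{\mathrm{Ham}}(M)}
\newcommand{\LD}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\maps}{\colon}
\newcommand{\dg}[1]{\lvert #1 \rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Multisymplectic $L_{\infty}$-algebras from Cartan's formula]
{Multisymplectic $L_{\infty}$-algebras from Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed nondegenerate $(n+1)$-form on a manifold is called an
$n$-plectic structure. Rogers proved that every such structure
determines a Lie $n$-algebra of differential forms, with explicit
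brackets. We give a short proof of his theorem in which the generalized
Jacobi identities are never expanded. The brackets assemble into one
operator $Q$, and this operator obeys a version of Cartan's homotopy
formula. It follows that $Q^2$ commutes with a family of operators which
generate the whole space from the element $1$, and so $Q^2=0$. The
identity for contractions with several vector fields, on which earlier
proofs depend, is not needed.
\end{abstract}

\maketitle

\section{Introduction}
An $n$-plectic manifold is a manifold $M$ together with a closed,
nondegenerate form $\omega$ of degree $n+1$. Symplectic manifolds are
the case $n=1$, and the phase spaces of covariant field theory supply
examples for larger $n$. The Poisson bracket has an evident analog on the
Hamiltonian $(n-1)$-forms of $M$, but for $n>1$ this analog need not be a Lie
bracket. Baez, Hoffnung, and Rogers \cite{BHR} showed that for $n=2$ it
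is part of a Lie 2-algebra. Rogers \cite[Theorem 5.2]{Rogers} then
constructed a Lie $n$-algebra for every $n$.

Rogers' proof has two parts. He first uses the Schouten bracket and an
induction to show that Hamiltonian vector fields $v_1,\dots,v_m$ satisfy
\begin{equation}\label{old}
d\,\iota_{v_1}\cdots\iota_{v_m}\omega=
\sum_{i<j}(-1)^{i+j-1}\iota_{[v_i,v_j]}\,\iota_{v_1}\cdots
\widehat{\iota_{v_i}}\cdots\widehat{\iota_{v_j}}\cdots\iota_{v_m}\omega
\end{equation}
\cite[Lemma 3.7]{Rogers}. He then sorts the terms of each generalized
Jacobi identity, discards those that vanish, and matches the rest with
Eq.\ \ref{old}. The later treatments known to us keep this plan. Zambon
\cite[Theorem 6.7]{Zambon} carries it out for higher Dirac structures.
Madsen and Swann \cite[Lemma 3.4]{MS} derive a more general form of Eq.\
\ref{old}, their `extended Cartan formula', from the invariant formula
for $d$. The second part is put most economically by observing that, for
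brackets of this shape, the Jacobi identities reduce to
Chevalley-Eilenberg equations \cite[Section 1]{RW}, which are again Eq.\
\ref{old}. The theorem has also been extended to degenerate forms
\cite[Theorem 4.7]{CFRZ} and to BV-modules \cite{MR}.

In the present work, we do without both parts. We apply Cartan's formula
to the $L_\infty$-structure as a whole. The brackets define an odd
operator $Q$ on the symmetric algebra of the suspended complex $L$, and
the Jacobi identities say that $Q^2=0$. To each $x\in L$ we attach the
operator
\[
C_x=(\text{multiplication by } x)+(\text{contraction with } v_x),
\]
where $v_x$ is the Hamiltonian vector field of $x$. Writing $\LD_x$ for
the Lie derivative along $v_x$ and $\delta$ for the differential of $L$,
we find that
\[
[Q,\LD_x]=0,\qquad [Q,C_x]=\LD_x+C_{\delta x}.
\]
Both relations are linear in the brackets, and can be read off from their
definition. Together they show that $Q^2$ commutes with every $C_x$,
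and this forces $Q^2=0$. The argument uses no multivector fields and
involves no sum over pairs of arguments.

Our model is the classical use of Cartan's relations to prove that the
differential of Lie algebra cohomology squares to zero; see, for
example, Hochschild and Serre \cite{HS}. The description of
$L_\infty$-algebras by coderivations is due to Lada and Stasheff
\cite{LS,LM}, and treating elements as constant coderivations is
familiar from Voronov's derived brackets \cite{Voronov}. The closest use
of these tools in multisymplectic geometry is by Miti and Zambon
\cite{MZ}. They take Rogers' theorem as given, and use coderivations
built from contractions to embed his algebra into that of a higher
Courant algebroid. What we add is the operator $C_x$ and the resulting
proof of the theorem itself.

\section{Notation and preliminaries}
\subsection{Graded linear algebra}
We write $\dg{x}$ for the degree of a homogeneous element of a graded
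vector space, and $[A,B]=AB-(-1)^{\dg{A}\dg{B}}BA$ for the graded
commutator of operators. A permutation $\sigma$ of homogeneous elements
has an ordinary sign $(-1)^\sigma$ and a \textbf{Koszul sign}
$\epsilon(\sigma)$, to which each exchange of neighbors $x,y$ contributes
$(-1)^{\dg{x}\dg{y}}$. A multilinear map is \textbf{skew-symmetric} if
permuting its arguments multiplies it by $(-1)^\sigma\epsilon(\sigma)$.
The set $\Sh(p,q)$ of \textbf{unshuffles} consists of the permutations of
$\{1,\dots,p+q\}$ that are increasing on the first $p$ and on the last
$q$ indices.

\subsection{Cartan calculus}
For vector fields $u$ and $v$, we will use the standard relations
\begin{equation}\label{cartan}
\LD_u=d\iota_u+\iota_u d,\quad [\LD_u,d]=0,\quad
[\LD_u,\iota_v]=\iota_{[u,v]},\quad \iota_u\iota_v=-\iota_v\iota_u.
\end{equation}

\section{Multisymplectic geometry}
The definitions and the lemma in this section are taken, up to notation,
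from \cite{BHR,Rogers}.

\begin{definition}
A closed $(n+1)$-form $\omega$ on $M$ is an {\boldmath $n$}{\bf -plectic
structure} if the map $v\mapsto\iota_v\omega$ is injective on each tangent
space. An $(n-1)$-form $\alpha$ is {\bf Hamiltonian} if
$d\alpha=-\iota_{v_\alpha}\omega$ for some, necessarily unique, vector
field $v_\alpha$. We denote the space of Hamiltonian forms by $\ham$.
\end{definition}

Fix an $n$-plectic manifold $(M,\omega)$. Let $L$ be the graded vector
space whose only components are
\begin{equation}\label{complex}
L_0=\ham,\qquad L_i=\Omega^{n-1-i}(M)\quad (0<i\leq n-1).
\end{equation}
Its differential $\delta$ is $d$ in positive degrees and is zero on $L_0$.
We set $v_x=0$ when $\dg{x}>0$, and we abbreviate $\iota_{v_x}$ and
$\LD_{v_x}$ to $\iota_x$ and $\LD_x$. With these conventions, all
$x,y\in L$ satisfy
\begin{equation}\label{conventions}
dy=\delta y-\iota_y\omega,\qquad v_{\delta x}=0,\qquad v_{\iota_x y}=0.
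\end{equation}
The last equality holds because $\iota_x$ is an operator of degree $1$ on $L$.

\begin{lemma}\label{basic}
For $x,y\in L$, the form $\LD_xy$ belongs to $L$, and
\begin{gather}
\LD_x\omega=0,\qquad [\LD_x,\iota_y]=\iota_{\LD_xy},\label{invariance}\\
\LD_xy=\delta\iota_xy+\iota_x\delta y-\iota_x\iota_y\omega.\label{homotopy}
\end{gather}
\end{lemma}
\begin{proof}
Both $\omega$ and $\iota_x\omega$ are closed, so $\LD_x\omega=0$. If
$\dg{y}=0$, then
\[
d\LD_xy=-\LD_x\iota_y\omega=-\iota_{[v_x,v_y]}\omega,
\]
so $\LD_xy$ is Hamiltonian with vector field $[v_x,v_y]$. If $\dg{y}>0$,
then $v_{\LD_xy}$ and $[v_x,v_y]$ are both zero. This proves Eq.\
\ref{invariance}. To obtain Eq.\ \ref{homotopy}, substitute Eq.\
\ref{conventions} into $\LD_xy=d\iota_xy+\iota_xdy$.
\end{proof}

\section{$L_\infty$-algebras and coderivations}\label{algebra}
This section recalls standard material \cite{LM,LS}, valid for any graded
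vector space $L$.

\begin{definition}
An {\boldmath $L_\infty$}{\bf -algebra} structure on $L$ consists of
skew-symmetric linear maps $l_k\maps L^{\otimes k}\to L$ of degree $k-2$,
one for each $k\geq1$, such that for all $m\geq1$
\begin{equation}\label{jacobi}
\sum_{\substack{i+j=m+1\\ \sigma\in\Sh(i,m-i)}}
(-1)^\sigma\epsilon(\sigma)(-1)^{i(j-1)}
l_j\bigl(l_i(x_{\sigma(1)},\dots,x_{\sigma(i)}),
x_{\sigma(i+1)},\dots,x_{\sigma(m)}\bigr)=0.
\end{equation}
If $L$ vanishes outside degrees $0,\dots,n-1$, one speaks of a {\bf Lie}
{\boldmath $n$}{\bf -algebra}.
\end{definition}

Let $S=\bigoplus_{k\geq0}S^k$ be the free graded commutative algebra on
$L$, where a generator $x$ is now given degree $\dg{x}+1$. Thus
$S^0=\R$ and $S^1=L$. Let $\pi\maps S\to L$ be the projection, and let
$\epsilon'$ be the Koszul sign for the new degrees. A
\textbf{coderivation} is an operator on $S$ of the form
\[
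\hat f(x_1\cdots x_m)=\sum_{i=0}^m\sum_{\sigma\in\Sh(i,m-i)}
\epsilon'(\sigma)\,f(x_{\sigma(1)}\cdots x_{\sigma(i)})\,
x_{\sigma(i+1)}\cdots x_{\sigma(m)},
\]
where $f\maps S\to L$ is a homogeneous linear map. If $f$ is supported on
$S^0$, then $\hat f$ is left multiplication by $f(1)$. If $f$ is
supported on $S^1$, then $\hat f$ is the derivation of $S$ that extends $f$.

Since $\pi\hat f=f$, a coderivation is determined by its projection to
$L$. The graded commutator of two coderivations is again a coderivation.
Indeed, the terms of $\hat f\hat g$ in which $f$ takes the output of $g$
as an argument form the coderivation with projection $f\hat g$, and the
other terms cancel in $[\hat f,\hat g]$.

\begin{prop}[{\cite{LS}, \cite[Theorem 2.3]{LM}}]\label{dictionary}
Given skew-symmetric maps $l_k$ of degree $k-2$, define $q\maps S\to L$ by
\[
q(1)=0,\qquad
q(x_1\cdots x_k)=(-1)^{\sum_a(k-a)\dg{x_a}}\,l_k(x_1,\dots,x_k).
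\]
Then $Q=\hat q$ has degree $-1$, and the $l_k$ satisfy Eq.\ \ref{jacobi}
if and only if $Q^2=0$.
\end{prop}

This is only a change of notation. The sign in $q$ converts skew-symmetry
into symmetry, and $\pi Q^2(x_1\cdots x_m)$ is the left side of Eq.\
\ref{jacobi} multiplied by $(-1)^{\sum_a(m-a)\dg{x_a}}$.

\section{The Lie $n$-algebra of an $n$-plectic manifold}
We return to the complex $(L,\delta)$ of an $n$-plectic manifold. Eq.\
\ref{homotopy} says that Cartan's formula fails on $L$, and that the error
is the binary bracket $-\iota_x\iota_y\omega$. The idea is to repair the
formula by adding to $\iota_x$ the operation of inserting $x$ into a
bracket. In the repaired formula, the higher brackets cancel each other
provided that
\begin{equation}\label{recursion}
l_{k+1}(x,y_1,\dots,y_k)=-\iota_x\,l_k(y_1,\dots,y_k)\qquad(k\geq2).
\end{equation}
Rogers' brackets are exactly the solution of this recursion.

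\begin{theorem}[{\cite[Theorem 5.2]{Rogers}}]\label{main}
Let $(M,\omega)$ be an $n$-plectic manifold. The graded vector space $L$
of Eq.\ \ref{complex} is a Lie $n$-algebra with the following brackets.
The map $l_1$ is $\delta$. For $k\geq2$, the map $l_k$ vanishes if any
argument has positive degree, and on Hamiltonian forms it is
\[
l_k(\alpha_1,\dots,\alpha_k)=
\begin{cases}
(-1)^{\frac k2+1}\,\iota_{v_{\alpha_k}}\cdots\iota_{v_{\alpha_1}}\omega
& \text{for $k$ even},\\
(-1)^{\frac{k-1}2}\,\iota_{v_{\alpha_k}}\cdots\iota_{v_{\alpha_1}}\omega
& \text{for $k$ odd}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Reversing the order of the contractions costs a sign $(-1)^{k(k-1)/2}$.
Hence, for $k\geq2$ and arguments of any degree,
\begin{equation}\label{brackets}
l_k(y_1,\dots,y_k)=(-1)^{k-1}\iota_{y_1}\cdots\iota_{y_k}\omega.
\end{equation}
These maps are skew-symmetric and satisfy Eq.\ \ref{recursion}. They send
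$L_0^{\otimes k}$ into $L_{k-2}$: for $k=2$ this follows from Eq.\
\ref{homotopy}, and for $k>2$ from the degree of the form. So
Proposition \ref{dictionary} applies, and we must show that $Q^2=0$. The
sign in that proposition is $+1$ whenever the bracket is nonzero, so
$q(y_1\cdots y_k)=l_k(y_1,\dots,y_k)$.

For homogeneous $x\in L$, extend $\LD_x$ and $\iota_x$ from $L$ to
derivations of $S$, and put
\[
C_xw=xw+\iota_xw\qquad(w\in S).
\]
This is a coderivation of degree $\dg{x}+1$, since $\iota_x=0$ unless
$\dg{x}=0$. We claim that
\begin{equation}\label{key}
[Q,\LD_x]=0,\qquad [Q,C_x]=\LD_x+C_{\delta x}.
\end{equation}
Each side of each equation is a coderivation, so it is enough to compare
their projections on a monomial $w=y_1\cdots y_k$.

The first equation then says that $\LD_x$ is a derivation of each $l_k$.
For $k=1$, this holds because $\LD_x$ commutes with $d$. For $k\geq2$,
Eq.\ \ref{invariance} gives
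\[
\LD_x\,\iota_{y_1}\cdots\iota_{y_k}\omega=
\sum_{a=1}^k\iota_{y_1}\cdots\iota_{\LD_xy_a}\cdots\iota_{y_k}\omega,
\]
as required.

For the second equation, note that $\pi(x\,Qw)=0$, because $Qw$ has no
component in $S^0$. Therefore
\[
\pi[Q,C_x]w=q(xw)+q(\iota_xw)+\iota_xq(w)=
\begin{cases}
\delta x & k=0,\\
\LD_xy_1 & k=1,\\
0 & k\geq2.
\end{cases}
\]
Here the case $k=1$ is Eq.\ \ref{homotopy}. For $k\geq2$, the middle term
vanishes since $v_{\iota_xy_a}=0$, and the outer terms cancel by Eq.\
\ref{recursion}. As $C_{\delta x}$ is just multiplication by $\delta x$,
the result is $\pi(\LD_x+C_{\delta x})w$. This proves the claim.

Since $Q$ is odd, Eq.\ \ref{key} now yields
\[
[Q^2,C_x]=[Q,[Q,C_x]]=[Q,\LD_x]+[Q,C_{\delta x}]
=\LD_{\delta x}+C_{\delta\delta x}=0.
\]
Thus the kernel of $Q^2$ is preserved by every $C_x$. It contains $S^0$,
because $Q1=0$. If it contains $S^k$, then it contains
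$xw=C_xw-\iota_xw$ for all $w\in S^k$, because $\iota_xw\in S^k$. Hence it
contains $S^{k+1}$, and we conclude that $Q^2=0$.
\end{proof}

\section{Concluding remarks}
\subsection{Comparison with earlier proofs}
The geometric input to our proof is Cartan's formula and the invariance
of $\omega$. The same two facts drive Rogers' inductive proof of Eq.\
\ref{old}, but here they are applied only to single brackets, never to
the composites in Eq.\ \ref{jacobi}. The one tool we use in exchange is
the general language of Section \ref{algebra}. The order of deduction is
thereby reversed: for $m\geq3$, Eq.\ \ref{old} now follows by evaluating
Eq.\ \ref{jacobi} on Hamiltonian forms.

\subsection{Degenerate forms}
Nondegeneracy served only to determine $v_\alpha$ from $\alpha$. For an
arbitrary closed $(n+1)$-form, take $L_0$ to be the space of pairs
$(v,\alpha)$ with $d\alpha=-\iota_v\omega$. Let $\iota_x$ act on the form
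$\alpha$, set $\delta y=(0,dy)$ for $\dg{y}=1$, and on $L_0$ set
\[
\LD_x(v,\alpha)=([v_x,v],\LD_x\alpha),\qquad
l_2(x,y)=([v_x,v_y],-\iota_x\iota_y\omega).
\]
The proof needs one addition: $\LD_x$ is a derivation of the first
component of $l_2$, by the Jacobi identity for vector fields. This
recovers \cite[Theorem 4.7]{CFRZ}.

\subsection{The dg Leibniz algebra}
Rogers also makes $L$ into a dg Leibniz algebra, with bracket
$(x,y)\mapsto\LD_xy$ \cite[Proposition 6.3]{Rogers}. Eq.\ \ref{key} links
the two structures. For a Hamiltonian form $x$, it says that the Leibniz
bracket with $x$ is a derivation of the Lie $n$-algebra, and that $C_x$
is a null-homotopy of this derivation.

\begin{thebibliography}{99}

\bibitem{BHR}
J.~C.~Baez, A.~E.~Hoffnung, and C.~L.~Rogers, Categorified symplectic
geometry and the classical string, \textsl{Comm.\ Math.\ Phys.}
\textbf{293} (2010), 701--725.

\bibitem{CFRZ}
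M.~Callies, Y.~Fr\'egier, C.~L.~Rogers, and M.~Zambon, Homotopy moment
maps, \textsl{Adv.\ Math.} \textbf{303} (2016), 954--1043.
arXiv:1304.2051.

\bibitem{HS}
G.~Hochschild and J.-P.~Serre, Cohomology of Lie algebras,
\textsl{Ann.\ of Math.} \textbf{57} (1953), 591--603.

\bibitem{LM}
T.~Lada and M.~Markl, Strongly homotopy Lie algebras, \textsl{Comm.\
Algebra} \textbf{23} (1995), 2147--2161. arXiv:hep-th/9406095.

\bibitem{LS}
T.~Lada and J.~Stasheff, Introduction to sh Lie algebras for physicists,
\textsl{Internat.\ J.\ Theoret.\ Phys.} \textbf{32} (1993), 1087--1103.

\bibitem{MS}
T.~B.~Madsen and A.~Swann, Closed forms and multi-moment maps,
\textsl{Geom.\ Dedicata} \textbf{165} (2013), 25--52. arXiv:1110.6541.

\bibitem{MR}
A.~M.~Miti and L.~Ryvkin, Multisymplectic observable reduction using
constraint triples. arXiv:2506.00234.

\bibitem{MZ}
A.~M.~Miti and M.~Zambon, Observables on multisymplectic manifolds and
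higher Courant algebroids. arXiv:2209.05836.

\bibitem{Rogers}
C.~L.~Rogers, $L_\infty$-algebras from multisymplectic geometry,
\textsl{Lett.\ Math.\ Phys.} \textbf{100} (2012), 29--50.
arXiv:1005.2230.

\bibitem{RW}
L.~Ryvkin and T.~Wurzbacher, Existence and unicity of co-moments in
multisymplectic geometry, \textsl{Differential Geom.\ Appl.} \textbf{41}
(2015), 1--11. arXiv:1411.2287.

\bibitem{Voronov}
Th.~Voronov, Higher derived brackets and homotopy algebras, \textsl{J.\
Pure Appl.\ Algebra} \textbf{202} (2005), 133--153.

\bibitem{Zambon}
M.~Zambon, $L_\infty$-algebras and higher analogues of Dirac structures
and Courant algebroids, \textsl{J.\ Symplectic Geom.} \textbf{10} (2012),
563--599. arXiv:1003.1004.

\end{thebibliography}

\end{document}
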